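\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\HH}{$\mathbb{H}$}
\newcommand{\HP}{$\mathbb{H}_+$}

\begin{document}

\title{Explosion of multitype nonlinear branching processes with arbitrary cooperative mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider populations with finitely many types whose branching mechanism is a nondecreasing function of the whole state. No moment, regular variation or product form is assumed. To each such mechanism we attach a deterministic path, the least solution of an explicit Volterra equation. We prove that the process stays between two dilations of this path, with a universal error bound, and that it explodes if and only if the path blows up. For multitype nonlinear continuous-state branching processes, this says that some curve to infinity has finite length in an explicit metric. When the mechanism has positive lower index, the criterion reduces to an ordinary differential equation, and we also determine the order of the speed of explosion.

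\section{Introduction and main results}

A continuous-state branching process (CSBP) with mechanism $\Psi$ can reach infinity in finite time exactly when $\int_0\dd u/|\Psi(u)|<\infty$; see Grey \cite{Grey}. In a nonlinear CSBP, the mechanism in force at state $x$ is $R(x)\Psi$ rather than $x\Psi$. Li and Zhou \cite{LZ} described the explosion of these processes when the mean is finite, in which case the differential equation given by the mean drift serves as a guide. Li, Foucart and Zhou \cite{LFZ} took up the case of infinite mean. They gave an integral test for increasing rates of moderate growth, and limit laws near explosion under regular variation. They also named a basic difficulty of this case, the lack of an evident deterministic path to which the process can be compared.

These works concern a single type, and a state that acts only through the scalar factor $R(x)$. The explosion time is then a perpetual integral of a L\'evy process, for which there is a general theory \cite{EM,DK,KS}. This representation is lost when several types interact, or when the offspring law changes with the population. Exact Lyapunov criteria exist for Markov chains \cite{Chen,MP}, but they require a test function to be found. Explicit conditions have been obtained under moment assumptions by Kersting and Klebaner \cite{KK}, for one type with three rate functions by Li, Yang and Zhou \cite{LYZ}, and for two mutually enhancing types with power coefficients by Xiong, Yang and Zhou \cite{XYZ}. Linear multitype CSBPs are studied by Chaumont and Lamoureux \cite{CL}.

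We show here that a deterministic path does exist, whatever the tails and the number of types, as soon as larger populations reproduce more. It yields a necessary and sufficient condition for explosion in this entire class.

\medskip
We first describe the model. Vectors are compared coordinatewise, $|x|:=\max_j|x_j|$ and $\one:=(1,\dots,1)$. Let $E\subset\R_+^d$ be a Borel set on which $\min_jx_j$ is unbounded. Let $X=(X_1,\dots,X_d)$ be a strong Markov process with laws $(\P_x)_{x\in E}$, which is c\`adl\`ag in $E$ before its explosion time
\[
T:=\lim_{n\to\infty}\tau_n,\qquad \tau_n:=\inf\{t\ge0:|X(t)|>n\}.
\]
We exclude jumps to infinity, so $\tau_n<T$ when $\tau_n<\infty$. We set $X(t):=(\infty,\dots,\infty)$ for $t\ge T$, and $\bar X_j(t):=\sup_{s\le t}X_j(s)$. The \emph{mechanism} of type $j$ is a Borel function $\psi_j$ such that, for all $n$ and all $\lambda\in(0,1]$,
\begin{equation}\label{eq:mart}
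e^{-\lambda X_j(t\wedge\tau_n)}-\int_0^{t\wedge\tau_n}e^{-\lambda X_j(s)}\psi_j(X(s),\lambda)\,\dd s,\qquad t\ge0,
\end{equation}
is a martingale under every $\P_x$. Nothing is assumed about the dependence between jumps of different types, and the results apply to any process with these properties. Our standing assumption is the following.

\begin{quote}
\HH: There are constants $K\ge1$, $\kappa\ge0$ and Borel functions $\phi_j:\R_+^d\times[0,1]\to\R_+$ such that
\begin{equation}\label{eq:H}
\phi_j(x,\lambda)-\kappa\lambda x_j\le-\psi_j(x,\lambda)\le K\phi_j(x,\lambda),\qquad x\in E,\ \lambda\in(0,1].
\end{equation}
Each $\phi_j$ is nondecreasing in $x$. As a function of $\lambda$, it is continuous, concave and nondecreasing, and vanishes at $0$.
\end{quote}
We put $\phi_j(x,\lambda):=\phi_j(x,1)$ for $\lambda>1$. The constant $\kappa$ allows for linear mortality. Assumption \HH\ is stable under addition of mechanisms, and it holds in each of the following cases.
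\begin{enumerate}
\item \emph{Multitype nonlinear CSBPs.} These are multiparameter time changes, as in \cite{CPU}, of the form
\begin{equation}\label{eq:tc}
X_j(t)=x_j+\xi_j\Big(\int_0^tR_j(X(s))\,\dd s\Big).
\end{equation}
The $\xi_j$ are independent spectrally positive L\'evy processes drifting to $+\infty$, with Laplace exponents $\Psi_j$. The rates $R_j$ are Borel, nondecreasing, positive on $(0,\infty)^d$, and zero when $x_j=0$. We choose the unit of mass so that each $-\Psi_j$ is strictly increasing on $[0,1]$, and take $\phi_j=-R_j\Psi_j$.
\item \emph{State-dependent offspring laws.} At state $x$, type $j$ has a nonnegative drift and makes positive jumps with intensity $\nu_j(x,\dd u)$, where $\int(1\wedge u)\nu_j(x,\dd u)<\infty$. The drift and the tails $\nu_j(x,(u,\infty))$ are nondecreasing in $x$. We take $\phi_j=-\psi_j$.
\item \emph{All multitype CSBPs without killing.} Indeed, on $[0,1]$ the negative of any branching mechanism is a Bernstein function plus $O(\lambda)$.
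\end{enumerate}

For $z\in(0,\infty)^d$, the \emph{deterministic path} $\gamma=\gamma^z$ is the least nondecreasing solution of
\begin{equation}\label{eq:path}
\frac{z_j}{\gamma_j(t)}+\int_0^t\phi_j\Big(\gamma(s),\frac1{\gamma_j(t)}\Big)\dd s=1,\qquad j=1,\dots,d.
\end{equation}
It exists and is continuous up to a blow-up time $\zeta(z)\in(0,\infty]$; see Lemma \ref{lem:path}. We set $\gamma^z(t):=(\infty,\dots,\infty)$ for $t\ge\zeta(z)$. To interpret \eqref{eq:path}, freeze the mechanism along $\gamma$. Type $j$ then has independent increments, and the equation asks that its Laplace transform at time $t$ be equal to $1/e$ at the point $1/\gamma_j(t)$.

\begin{thm}[Explosion criterion]\label{thm:crit}
Under \HH,
\[
\P_x(T<\infty)>0\ \text{for some }x\in E\quad\text{if and only if}\quad\zeta(z)<\infty\ \text{for some }z.
\]
In that case $T\to0$ in $\P_x$-probability as $\min_jx_j\to\infty$, and under every $\P_x$ we have $T<\infty$ a.s.\ on the event $\{\sup_{s<T}\min_jX_j(s)=\infty\}$.
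\end{thm}

We call $X$ \emph{explosive} when these conditions hold.

\begin{rmk}
If all $\phi_j(\cdot,1)$ are positive on $(0,\infty)^d$, then $\zeta$ is finite everywhere or nowhere, so one path decides the question. Also, $\zeta$ is nonincreasing in the $\phi_j$, and multiplying them by a common constant only rescales time. Thus, under \HH, explosion depends only on the order of magnitude of the mechanisms of the individual types.
\end{rmk}

The criterion comes from a comparison that holds at all times, whether or not the process explodes.

\begin{thm}[Deterministic path]\label{thm:path}
Under \HH, for all $t>0$, $L\ge1$ and $x\in E$ with $x\ge L\one$,
\[
\P_x\Big(\gamma^{x/L}(t/L)\le\bar X(t)\le\gamma^{Lx}(KLt)\Big)\ge1-\frac{14\,d\,e^{\kappa t}}{L}.
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The order $d/L$ is optimal. Let the types be independent, each jumping by $3L^2$ at rate one, and take $x=L\one$, $t=1/(2L)$. Then $\gamma^{Lx}(Lt)\le2L^2\one$, so the upper bound fails with probability $1-e^{-d/(2L)}$.
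\item If $X$ has nondecreasing paths, $\kappa=0$ and $x\ge\one$, then Propositions \ref{prop:up} and \ref{prop:low} below give
\[
\frac{\zeta(8dx)}{16dK}\le\E_x[T]\le2ed\,\zeta(x/2).
\]
\end{enumerate}
\end{rmk}

For the processes \eqref{eq:tc}, the criterion has a geometric form. Let $U_j(v):=-1/\Psi_j(1/v)$ for $v\ge1$. A \emph{curve to infinity} is a continuous, nondecreasing and unbounded map $\Gamma:[0,1)\to[1,\infty)^d$.

\begin{cor}\label{cor:curve}
The process \eqref{eq:tc} is explosive if and only if some curve to infinity has finite length
\begin{equation}\label{eq:length}
\mathcal L(\Gamma):=\sum_{j=1}^d\int_0^1\frac{\dd\,U_j(\Gamma_j(r))}{R_j(\Gamma(r))}.
\end{equation}
In particular, let $d=2$, with $R_1(x)=r_1(x_2)$ and $R_2(x)=r_2(x_1)$ on $(0,\infty)^2$. Put $H_1(v):=\int_1^vr_2\,\dd U_1$ and $H_2(v):=\int_1^vr_1\,\dd U_2$. Then $X$ is explosive if and only if
\begin{equation}\label{eq:two}
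\int_0^\infty\frac{\dd h}{r_2(H_1^{-1}(h))\,r_1(H_2^{-1}(h))}<\infty.
\end{equation}
\end{cor}

For $d=1$ the test reads $\int^\infty\dd U/R<\infty$. When $R$ is unbounded, Fubini's theorem turns it into the test of \cite[Theorem 1.1]{LFZ}, here without a growth condition on $R$; see also \cite{EM}.

The equation simplifies further for mechanisms of positive lower index:
\begin{quote}
\HP: There are $\alpha\in(0,1]$ and $C_0\ge1$ such that $\phi_j(x,u\lambda)\le C_0u^\alpha\phi_j(x,\lambda)$ for all $j$, all $x$ and all $u,\lambda\in(0,1]$.
\end{quote}
For $z\ge\one$, let $\zeta_0(z)$ be the blow-up time of the least solution, in integral form, of
\begin{equation}\label{eq:ode}
\dot y_j=y_j\,\phi_j(y,1/y_j),\qquad y(0)=z.
\end{equation}

\begin{cor}\label{cor:ode}
Under \HH\ and \HP, we have $\frac{\alpha}{2C_0}\zeta_0(2z)\le\zeta(z)\le\zeta_0(z)$ for $z\ge\one$. Hence $X$ is explosive if and only if $\zeta_0(z)<\infty$ for some $z$. For $d=1$ this is the condition
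\[
\int^\infty\frac{\dd y}{y\,\phi_1(y,1/y)}<\infty.
\]
\end{cor}

\begin{rmk}
Without \HP, one cannot replace \eqref{eq:path} by \eqref{eq:ode}. Take $d=1$, $-\Psi(\lambda)\sim1/\log(1/\lambda)$ at $0$ and $R(x)=\log^\beta(e+x)$. The process is explosive for $\beta>1$, whereas \eqref{eq:ode} blows up only for $\beta>2$.
\end{rmk}

We turn to the behavior near explosion. We work on the event
\[
\mathcal S:=\Big\{T<\infty,\ \liminf_{s\uparrow T}\min_jX_j(s)>0\Big\}.
\]
It coincides a.s.\ with $\{T<\infty\}$ if $d=1$, or if $X$ is nondecreasing and starts in $(0,\infty)^d$. We say that $V_t$ is \emph{of order one} if
\[
\lim_{L\to\infty}\liminf_{t\to0+}\P_x(1/L\le V_t\le L\,|\,\mathcal S)=1.
\]

\begin{thm}[Speed of explosion]\label{thm:speed}
Assume \HH, \HP\ and $\P_x(\mathcal S)>0$. Then
\begin{equation}\label{eq:speed}
\lim_{L\to\infty}\liminf_{t\to0+}\P_x\Big(\tfrac1L\,\zeta\big(LX(T-t)\big)\le t\le L\,\zeta\big(\tfrac1LX(T-t)\big)\,\Big|\,\mathcal S\Big)=1.
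\end{equation}
Suppose in addition that for every $a>0$ there is $C_a$ with $\phi_j(2y,\lambda)\le C_a\phi_j(y,\lambda)$ for all $j$, all $\lambda$ and all $y\ge a\one$. Then $\zeta(X(T-t))/t$ is of order one.\footnote{The proof evaluates $\zeta$ on countable sets only. If $\zeta$ is not Borel, the probabilities are to be read as inner probabilities.}
\end{thm}

When explosion requires the cooperation of all types, each type has its own speed.

\begin{cor}\label{cor:power}
Assume \HH\ with $\phi_j(x,\lambda)=R_j(x)\lambda^{\alpha_j}$ for $\lambda\le1$, where $\alpha_j\in(0,1]$ and $R_j(x)=\prod_lx_l^{\theta_{jl}}$ on $(0,\infty)^d$, with $\theta_{jl}\ge0$. Let $Q:=(\theta_{jl}/\alpha_l)_{j,l}$. Suppose that $Qp=p+\one$ for some $p\in(0,\infty)^d$, and that all proper principal submatrices of $Q$ have spectral radius less than $1$. Then $X$ is explosive and, whenever $\P_x(\mathcal S)>0$,
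\[
t^{p_j/\alpha_j}X_j(T-t)\ \text{ is of order one for every }j.
\]
\end{cor}

\begin{rmk}
For $d=1$ and $\phi_1=-R\Psi$, $\zeta_0$ is the function $\varphi$ of \cite{LFZ}. Theorem \ref{thm:speed} thus extends the normalization found there, although it does not identify limit laws. Assumption \HP\ cannot be dropped. If $-\Psi$ is slowly varying and $R$ is regularly varying with positive index, then $\zeta\asymp\varphi$, while $X(T-t)/\varphi^{-1}(t)\to0$ in probability by \cite{LFZ}.
\end{rmk}

\begin{rmk}
Superlinear mortality is outside our scope. For some such systems, explosion depends on the values of multiplicative constants \cite{XYZ}, so orders of magnitude cannot decide it.
\end{rmk}

Estimating passage times through the exponent at the reciprocal of the level is a classical idea; see Pruitt \cite{Pruitt}, Bertoin \cite[Proposition III.1]{Bertoin} and Schilling \cite{Schilling}. Lemma \ref{lem:mart} is of this kind. The difficulty is to combine such estimates over infinitely many scales and several types while losing only a constant. For the upper bound, we grow a box by repeatedly pushing out a face through which the process is likely to leave. For the lower bound, we charge time to a type that lags behind the path, and use an argument in the style of F.~Riesz's rising sun lemma.

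Section \ref{sec:prel} contains the properties of the path, the martingale estimates and an overshoot bound. The main results are proved in Section \ref{sec:proofs}, and the path is constructed in the Appendix.

\medskip
\noindent\textbf{Notation}: We write $\ind$ for indicator functions, $2^n:=(2^{n_1},\dots,2^{n_d})$ for $n\in\Z^d$, and $G(t):=e+\kappa t$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants. The infimum of the empty set is $\infty$. Assumption \HH\ is in force from now on.

\section{Preliminaries}\label{sec:prel}

\subsection{The deterministic path}

By concavity,
\begin{equation}\label{eq:conc}
\phi_j(y,u\lambda)\ge u\,\phi_j(y,\lambda),\qquad u\in[0,1],\ \lambda\ge0.
\end{equation}
A \emph{supersolution from $z$} is a nondecreasing map $g:[0,b)\to(0,\infty)^d$ that satisfies \eqref{eq:path} with ``$\le1$'' in place of ``$=1$''.

\begin{lem}\label{lem:path}
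Let $z\in(0,\infty)^d$.
\begin{enumerate}
\item There are $\zeta(z)\in(0,\infty]$ and a continuous nondecreasing solution $\gamma^z$ of \eqref{eq:path} on $[0,\zeta(z))$, which is unbounded if $\zeta(z)<\infty$. Every supersolution $g$ from $z$ on $[0,b)$ satisfies $b\le\zeta(z)$ and $g\ge\gamma^z$.
\item The path is nondecreasing, and $\zeta$ is nonincreasing, in $z$ and in the $\phi_j$.
\item For $t<\zeta(z)$ we have $\zeta(z)\le t+\zeta(\gamma^z(t))$. If all $\phi_j(\cdot,1)$ are positive on $(0,\infty)^d$, then $\zeta$ is finite everywhere or nowhere.
\item If $\phi_j(2y,\lambda)\le C\phi_j(y,\lambda)$ for all $j$, all $\lambda$ and all $y\ge z$, then $\zeta(z)\le C\zeta(2z)$.
\end{enumerate}
\end{lem}

The proof is in the Appendix. For $t<\zeta(z)$ and $v>0$, put
\[
F_j^z(t,v):=\frac{z_j}{v}+\int_0^t\phi_j(\gamma^z(s),1/v)\,\dd s.
\]
As a function of $v$, this is continuous and strictly decreasing from $\infty$ to $0$, and it equals $1$ at $v=\gamma_j^z(t)$.

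\subsection{Martingale estimates}

\begin{lem}\label{lem:mart}
Let $x\in E$, $t>0$ and $1\le j\le d$.
\begin{enumerate}
\item For $v\ge1$ and any bounded stopping time $\sigma\le\tau_n$,
\begin{equation}\label{eq:cross}
\tfrac12\P_x(X_j(\sigma)\ge v)\le\frac{x_j}{v}+K\,\E_x\int_0^\sigma\phi_j(X(s),1/v)\,\dd s.
\end{equation}
\item For $v>0$,
\begin{equation}\label{eq:green}
\E_x\int_0^{t\wedge T}\ind(X_j(s)\le v)\,\phi_j(X(s),1/v)\,\dd s\le G(t).
\end{equation}
\item If $x_j>0$, $m\ge1$ and $b\ge2m$, then
\begin{equation}\label{eq:drop}
\P_x\big(X_j(s)<b\text{ for some }s<t\wedge T\big)\le2\big(be^{\kappa t}/x_j\big)^m.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:H}, $\psi_j$ is bounded on $\{|x|\le n\}\times(0,1]$. For $v\ge1$, optional stopping in \eqref{eq:mart} gives
\[
\E_x\big[1-e^{-X_j(\sigma)/v}\big]=1-e^{-x_j/v}-\E_x\int_0^\sigma e^{-X_j(s)/v}\psi_j(X(s),1/v)\,\dd s.
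\]
The upper bound in \eqref{eq:H} and $1-e^{-1}\ge1/2$ yield \eqref{eq:cross}. The lower bound and $ue^{-u}\le1/e$ yield
\[
\E_x\int_0^{t\wedge\tau_n}e^{-X_j(s)/v}\phi_j(X(s),1/v)\,\dd s\le1+\kappa t/e.
\]
Letting $n\to\infty$ proves \eqref{eq:green} for $v\ge1$. The case $v<1$ follows from the case $v=1$.

For \eqref{eq:drop}, let $f(u):=\int_0^1\lambda^{m-1}e^{-\lambda u}\dd\lambda$. Since $\psi_j(y,\lambda)\le\kappa\lambda y_j$, an integration by parts shows that
\[
\int_0^1\lambda^{m-1}e^{-\lambda y_j}\psi_j(y,\lambda)\,\dd\lambda\le\kappa y_j\int_0^1\lambda^me^{-\lambda y_j}\dd\lambda\le\kappa mf(y_j).
\]
Integrating \eqref{eq:mart} in $\lambda$, we see that $e^{-\kappa ms}f(X_j(s))$, stopped at $\tau_n$, is a nonnegative supermartingale. So the probability in \eqref{eq:drop} is at most $e^{\kappa mt}f(x_j)/f(b)$. Now $u^mf(u)$ is a constant multiple of the distribution function of a gamma variable with mean $m$. That distribution function is at most $1$ at $x_j$, and at least $1/2$ at $b$ by Markov's inequality.
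\end{proof}

\begin{lem}\label{lem:sup}
Almost surely on $\{T<\infty,\ \bar X_j(T-)=\infty\}$, we have $\liminf_{s\uparrow T}X_j(s)/\bar X_j(s)>0$.
\end{lem}

\begin{proof}
Fix $t$, and let $\sigma_n$ be the first passage time of $X_j$ above $2^n$. For large $n$, apply \eqref{eq:drop} at time $\sigma_n$ with $m=n$ and $b=2^{n-1}e^{-\kappa t}$. The resulting bounds $2^{1-n}$ are summable. Hence, a.s.\ on $\{T\le t,\ \bar X_j(T-)=\infty\}$ and for all large $n$, we have $X_j\ge2^{n-1}e^{-\kappa t}\ge e^{-\kappa t}\bar X_j/4$ on $[\sigma_n,\sigma_{n+1})$.
\end{proof}

\subsection{Overshoots of upper sets}

For $s<T$, let $N_j(s):=\lfloor\log_2(1\vee\bar X_j(s))\rfloor$. Then $N$ is a nondecreasing right-continuous step process, and $X\le2\cdot2^N$. A set $A\subset\Z^d$ is an \emph{upper set} if $A+\Z_+^d\subset A$. The next bound does not depend on the shape of $A$.

\begin{prop}\label{prop:over}
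Assume \HP\ and fix $t_0>0$. There is a sequence $\delta_m\to0$ with the following property. For every $x\in E$ and every upper set $A$ not containing $N(0)$, the time $\tau_A:=\inf\{s<T:N(s)\in A\}$ satisfies
\[
\P_x\big(\tau_A\le t_0,\ N(\tau_A)-m\one\in A\big)\le\delta_m,\qquad m\ge2.
\]
\end{prop}

\begin{proof}
Let $S$ be a stopping time, and let $r\ge0$ and $l\ge2$ be integers. Denote by $B(S,j,r,l)$ the event that, at some time in $(S,T)\cap[0,t_0]$, the process $N_j$ jumps by $l$ from the level $N_j(S)+r$. Put $v:=2^{N_j(S)+r+1}$. On this event, the first entrance of $X_j$ into $[v,\infty)$ after $S$ lands in $[2^{l-1}v,\infty)$. Use the strong Markov property at $S$, then \eqref{eq:cross} at level $2^{l-1}v$ with the entrance time truncated at $t_0\wedge\tau_n$, then \HP\ and \eqref{eq:green}. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:B}
\P_x(B(S,j,r,l))\le2^{2-l}+2KC_0\,2^{-\alpha(l-1)}G(t_0)\le C2^{-\alpha l},
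\end{equation}
where $C$ depends only on $K$, $C_0$ and $G(t_0)$.

For $n\in\Z_+^d$, let $S_n:=\inf\{s<T:N(s)+n\in A\}$. Suppose that the event in the statement occurs, and write $a:=N(\tau_A-)\notin A$ and $\Delta:=N(\tau_A)-a$. For $J\subset\{1,\dots,d\}$, let $\Delta^J$ agree with $\Delta$ on $J$ and vanish elsewhere. For $J_0:=\{j:\Delta_j\ge m\}$ we have $a+\Delta^{J_0}\ge N(\tau_A)-m\one$, so $a+\Delta^{J_0}\in A$. Choose a minimal set $J\subset J_0$ with $a+\Delta^J\in A$. It is nonempty. Put $n:=\Delta^J$ and $l:=|n|\ge m$, and choose $j\in J$ with $n_j=l$.

Since $N=a$ just before $\tau_A$, we have $S_n<\tau_A$ and $N(S_n)\le a$. If $a_j\ge N_j(S_n)+l$, then
\[
a+\Delta^{J\setminus\{j\}}\ge N(S_n)+n\in A,
\]
which contradicts the minimality of $J$. Therefore $B(S_n,j,r,l)$ occurs for some $r<l$. For a given $l$ there are at most $d(l+1)^d$ choices of $(n,j,r)$. By \eqref{eq:B}, we can take $\delta_m:=Cd\sum_{l\ge m}(l+1)^d2^{-\alpha l}$.
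\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with two comparisons between the process and the path. The three theorems are deduced from them.

\subsection{Comparison with the deterministic path}

\subsubsection{The upper bound}

\begin{prop}\label{prop:up}
Let $x\in E$, $z\ge x\vee\one$, $L\ge1$ and $0<t<\zeta(Lz)/(KL)$. Then
\[
\P_x\big(\bar X(t)\not\le\gamma^{Lz}(KLt)\big)\le\frac{4d}{L}.
\]
In particular, $\P_x(T\le t)\le4d/L$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma^{Lz}$. For $y\ge Lz$, let $\tau(y):=\inf\{s:X(s)\not\le y\}$, and call $y$ \emph{unsafe} if $\P_x(\tau(y)\le t)>4d/L$. By right-continuity, some coordinate satisfies $X_j(\tau(y))\ge y_j$ when $\tau(y)<\infty$. So for each unsafe $y$ there is an index $j=j(y)$ such that
\[
\P_x\big(X_j(\tau(y)\wedge t)\ge y_j\big)>4/L.
\]
Apply \eqref{eq:cross}, multiply by $L/2$ and use \eqref{eq:conc}. This gives
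\begin{equation}\label{eq:unsafe}
1<\frac{Lz_j}{2y_j}+KL\,\E_x\int_0^{\tau(y)\wedge t}\phi_j\Big(X(s),\frac1{2y_j}\Big)\dd s.
\end{equation}

Set $y^0:=Lz$ and $t_0:=0$. As long as $y^n$ is unsafe, let $y^{n+1}$ be obtained from $y^n$ by doubling the coordinate $j(y^n)$, and set
\[
t_{n+1}:=KL\,\E_x[\tau(y^n)\wedge t].
\]
The $t_n$ are nondecreasing and at most $KLt<\zeta(Lz)$. We claim that $y^n\le\gamma(t_n)$ whenever $y^n$ is defined.

This holds for $n=0$. Suppose that it holds up to $n$ and that $y^n$ is unsafe, and let $j=j(y^n)$. Split the integral in \eqref{eq:unsafe} at the times $\tau(y^m)\wedge t$, $m<n$. Since $X\le y^m$ before $\tau(y^m)$, and $y^m\le\gamma$ on $[t_m,t_{m+1}]$, we get
\[
1<\frac{Lz_j}{y_j^{n+1}}+\sum_{m=0}^n(t_{m+1}-t_m)\,\phi_j\Big(y^m,\frac1{y_j^{n+1}}\Big)\le F_j^{Lz}\big(t_{n+1},y_j^{n+1}\big).
\]
Hence $y_j^{n+1}<\gamma_j(t_{n+1})$. The other coordinates have not changed, so the claim follows.

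All the $y^n$ are thus bounded by the finite vector $\gamma(KLt)$, and the construction must stop. The last point $y^n$ is not unsafe, and $\bar X(t)\le y^n\le\gamma(KLt)$ on $\{\tau(y^n)>t\}$.
\end{proof}

\subsubsection{The lower bound}

\begin{prop}\label{prop:low}
Let $z,w\in(0,\infty)^d$ and $0\le a<\zeta(z)$ satisfy $F_j^z(a,w_j)\le1/2$ for all $j$. Then, for $b\in(a,\infty]$, $x\in E$ and $t>0$,
\[
\E_x\int_0^{t\wedge T}\ind\big(X(s)\ge w,\ X(s)\not\ge\gamma^z(b)\big)\,\dd s\le2d\,G(t)\,\big((b\wedge\zeta(z))-a\big).
\]
The hypothesis holds in particular for $a=0$ and $w=2z$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma^z$. It suffices to treat $b<\zeta(z)$. The remaining cases are trivial if $\zeta(z)=\infty$, and otherwise follow by letting $b\uparrow\zeta(z)$, since then $|\gamma(b)|\to\infty$.

Let $D:=\{y\in\R_+^d:y\ge w,\ y\not\ge\gamma(b)\}$. As $w\ge\gamma(a)$, we can define on $D$ the Borel function
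\[
\ell(y):=\max\{r\in[a,b]:\gamma(r)\le y\}<b.
\]
By continuity of $\gamma$, the sets $D_j:=\{y\in D:y_j=\gamma_j(\ell(y))\}$ cover $D$. Fix $j$, and define a finite measure on $[a,b]$ by
\[
\pi(B):=\E_x\int_0^{t\wedge T}\ind\big(X(s)\in D_j,\ \ell(X(s))\in B\big)\,\dd s.
\]
It is enough to prove that $\pi([a,b])\le2G(t)(b-a)$.

Suppose instead that $\pi([a,b])>c(b-a)$ for some $c>2G(t)$. The function $r\mapsto\pi([a,r])-c(r-a)$ is upper semicontinuous, so it attains a positive maximum at some $r\in[a,b]$. By maximality,
\begin{equation}\label{eq:sun}
\pi((u,r])\ge c(r-u),\qquad a\le u\le r.
\end{equation}
Put $v:=\gamma_j(r)$ and $k(u):=\phi_j(\gamma(u),1/v)$ for $u\in[a,r]$. Since $\pi([a,r])>0$, there is $y\in D_j$ with $\ell(y)\le r$, and therefore $v\ge y_j\ge w_j$. By \eqref{eq:path},
\[
\int_a^rk(u)\,\dd u=1-F_j^z(a,v)\ge\tfrac12.
\]
The function $k$ is nondecreasing, so its nonempty upper level sets have the form $(u,r]$ or $[u,r]$. Integrating \eqref{eq:sun} over these sets gives
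\[
\int_{[a,r]}k\,\dd\pi\ge c\int_a^rk(u)\,\dd u>G(t).
\]
On the other hand, if $y\in D_j$ and $\ell(y)\le r$, then $y_j\le v$ and $k(\ell(y))\le\phi_j(y,1/v)$. So \eqref{eq:green} gives $\int_{[a,r]}k\,\dd\pi\le G(t)$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:crit} and \ref{thm:path}}

\subsubsection{Proof of Theorem \ref{thm:crit} (explosion criterion)}

If $\zeta\equiv\infty$, Proposition \ref{prop:up} gives $\P_x(T\le t)\le4d/L$ for all $x$, $t$ and $L$. Hence $T=\infty$ a.s.

Suppose that $\zeta(z)<\infty$. Fix $t>0$ and $a<\zeta(z)$, and choose $w\ge2\one$ so large that $F_j^z(a,w_j)\le1/2$ for all $j$. On $\{T>t\}$, either some $X_j$ falls below $w_j$ before time $t$, or $X\ge w$ on $[0,t)$. By \eqref{eq:drop} with $m=1$ and Proposition \ref{prop:low} with $b=\infty$,
\[
\P_x(T>t)\le2e^{\kappa t}\sum_{j=1}^d\frac{w_j}{x_j}+\frac{2d\,G(t)(\zeta(z)-a)}{t}.
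\]
Let $\min_jx_j\to\infty$ and then $a\uparrow\zeta(z)$. This shows that $\P_x(T>t)\to0$.

Finally, use the strong Markov property at the first time $\min_jX_j$ exceeds $n$. It gives
\[
\P_x\Big(T=\infty,\ \sup_s\min_jX_j(s)=\infty\Big)\le\sup_{y\in E,\ y\ge n\one}\P_y(T>1),
\]
and the right-hand side tends to $0$.\qed

\subsubsection{Proof of Theorem \ref{thm:path} (deterministic path)}

The upper inequality is trivial if $KLt\ge\zeta(Lx)$. Otherwise, it fails with probability at most $4d/L$ by Proposition \ref{prop:up}.

Let $z:=x/L\ge\one$. If the lower inequality fails, then $T>t$ and $X\not\ge\gamma^z(t/L)$ on $[0,t]$. Either some $X_j$ falls below $2z_j$ before time $t$, or the occupation time in Proposition \ref{prop:low}, with $a=0$, $w=2z$ and $b=t/L$, equals $t$. By \eqref{eq:drop} and Markov's inequality, these two events have total probability at most
\[
\frac{4de^{\kappa t}}{L}+\frac{2d(e+\kappa t)}{L}\le\frac{(4+2e)\,de^{\kappa t}}{L}.
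\]
Since $8+2e<14$, the theorem follows.\qed

\subsection{Proofs of Corollaries \ref{cor:curve} and \ref{cor:ode}}

\subsubsection{Proof of Corollary \ref{cor:curve} (curves of finite length)}

Let $z\ge\one$, $\gamma=\gamma^z$ and $I_j(t):=\int_0^tR_j(\gamma(s))\,\dd s$. Equation \eqref{eq:path} becomes
\begin{equation}\label{eq:clock}
I_j(t)=U_j(\gamma_j(t))\big(1-z_j/\gamma_j(t)\big).
\end{equation}
If $X$ is explosive, then $\zeta(z)<\infty$. Both factors on the right of \eqref{eq:clock} are continuous and nondecreasing, so $\dd\,U_j(\gamma_j)\le2R_j(\gamma)\,\dd t$ where $\gamma_j\ge2z_j$. After reparametrization, $\gamma$ is therefore a curve to infinity of length at most $\sum_j\big(U_j(2z_j)/R_j(z)+2\zeta(z)\big)$.

Conversely, let $\mathcal L(\Gamma)<\infty$ and $z:=\Gamma(0)$, and suppose that $\zeta(z)=\infty$. Choose $c$ such that $I_j(c)>U_j(z_j)$ for all $j$. Let $\sigma(r)$ be $c$ plus the length of $\Gamma$ on $[0,r]$; this is a continuous function of $r$. We claim that
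\begin{equation}\label{eq:ahead}
I_j(\sigma(r))>U_j(\Gamma_j(r))\qquad\text{for all }j\text{ and all }r<1.
\end{equation}
Otherwise there is a first $r>0$ at which it fails. By \eqref{eq:clock}, $\gamma\circ\sigma\ge\Gamma$ on $[0,r)$. So, for every $j$,
\[
I_j(\sigma(r))-I_j(c)=\int_0^rR_j(\gamma\circ\sigma)\,\dd\sigma\ge\int_0^rR_j(\Gamma)\,\dd\sigma\ge U_j(\Gamma_j(r))-U_j(z_j).
\]
Thus \eqref{eq:ahead} holds at $r$, and the claim is proved. It follows that $\Gamma\le\gamma(c+\mathcal L(\Gamma))$, which is impossible as $\Gamma$ is unbounded. Hence $\zeta(z)<\infty$, and $X$ is explosive.

In the two-type case,
\[
\mathcal L(\Gamma)=\int_0^1\frac{\dd\big(H_1(\Gamma_1)+H_2(\Gamma_2)\big)}{r_2(\Gamma_1)\,r_1(\Gamma_2)}.
\]
With $h:=H_1(\Gamma_1)+H_2(\Gamma_2)$, we have $h\to\infty$ and $\Gamma_j\le H_j^{-1}(h)$. So $\mathcal L(\Gamma)$ is at least a tail of the integral in \eqref{eq:two}. The curve from $\one$ on which $H_1(\Gamma_1)=H_2(\Gamma_2)$ has length twice that integral.\qed

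\subsubsection{Proof of Corollary \ref{cor:ode} (positive lower index)}

The function $B_j(y):=y_j\phi_j(y,1/y_j)$ is nondecreasing by \eqref{eq:conc}. For $z\ge\one$, equation \eqref{eq:ode} is equation \eqref{eq:path} for the mechanisms $B_j(y)\lambda$. So Lemma \ref{lem:path} provides its least solution $y^z$. For $s\le t$, \eqref{eq:conc} gives
\[
B_j(\gamma^z(s))/\gamma_j^z(t)\le\phi_j\big(\gamma^z(s),1/\gamma_j^z(t)\big).
\]
Thus $\gamma^z$ is a supersolution of \eqref{eq:ode}, and $\zeta(z)\le\zeta_0(z)$.

Now let $C:=2C_0/\alpha$ and $g(t):=y^{2z}(Ct)$. By \HP,
\begin{align*}
\int_0^t\phi_j\Big(g(s),\frac1{g_j(t)}\Big)\dd s
&\le C_0\int_0^t\Big(\frac{g_j(s)}{g_j(t)}\Big)^\alpha\phi_j\Big(g(s),\frac1{g_j(s)}\Big)\dd s\\
&=\frac{C_0}{C}\int_0^t\Big(\frac{g_j(s)}{g_j(t)}\Big)^\alpha\frac{\dd g_j(s)}{g_j(s)}\le\frac12.
\end{align*}
Since also $z_j/g_j\le1/2$, the map $g$ is a supersolution of \eqref{eq:path} from $z$. Hence $\zeta_0(2z)/C\le\zeta(z)$. The criterion follows from Theorem \ref{thm:crit}, and its form for $d=1$ by separation of variables.\qed

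\subsection{Proof of Theorem \ref{thm:speed}}

For $\varepsilon\in(0,1)$, let
\[
\Omega_\varepsilon:=\big\{\varepsilon<T\le1/\varepsilon,\ X(s)\ge\varepsilon2^{N(s)}\text{ for all }s\in[T-\varepsilon,T)\big\}.
\]
By Lemma \ref{lem:sup}, these events increase a.s.\ to $\mathcal S$ as $\varepsilon\downarrow0$. We may therefore fix $\varepsilon$, take $t<\varepsilon$, and bound the probability that $\Omega_\varepsilon$ occurs and one of the inequalities in \eqref{eq:speed} fails.

Put $Z(s):=\frac\varepsilon2\,2^{N(s)}$ and $c_\varepsilon:=2d\,G(1/\varepsilon)$. Let $S$ be a stopping time and $b\in(0,\infty]$. By the strong Markov property and Proposition \ref{prop:low}, on $\{S<T\}$,
\begin{equation}\label{eq:occ}
\E_x\Big[\int_S^{T\wedge(S+1/\varepsilon)}\ind\big(X(s)\ge2Z(S),\ X(s)\not\ge\gamma^{Z(S)}(b)\big)\dd s\,\Big|\,\mathcal F_S\Big]\le c_\varepsilon\big(b\wedge\zeta(Z(S))\big).
\end{equation}
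Note that, on $\Omega_\varepsilon$, we have $X(s)\ge2Z(S)$ whenever $S\vee(T-\varepsilon)\le s<T$.

\medskip
\noindent\textbf{The second inequality.} Let $L\ge4/\varepsilon$, so that $X/L\le Z$. Let $S$ be the first time $s<T$ at which $\zeta(Z(s))<t/L$. If $L\zeta(X(T-t)/L)<t$, then $S\le T-t$. On $\Omega_\varepsilon$, the integral in \eqref{eq:occ} with $b=\infty$ is then at least $t$. By Markov's inequality, this has probability at most $c_\varepsilon/L$.

\medskip
\noindent\textbf{The first inequality.} Fix an integer $m\ge2$ and a number $M\ge1$, and let $L\ge\max(KM,2^{m+1}M/\varepsilon)$. Consider the upper set
\[
A:=\{n\in\Z^d:\zeta(\varepsilon L2^n)\le Lt\}.
\]
Since $\zeta>0$, it does not contain $N(0)$ when $t$ is small. Let $S_n:=\tau_A\wedge\tau_n$ and
\[
B_n:=\big\{S_n<T\le S_n+t,\ N(S_n)-m\one\notin A\big\}.
\]
If $N(S_n)-m\one\notin A$, then the vector $z:=2\cdot2^{N(S_n)}\ge X(S_n)\vee\one$ satisfies
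\[
\zeta(Mz)\ge\zeta\big(\varepsilon L2^{N(S_n)-m\one}\big)>Lt\ge KMt.
\]
Proposition \ref{prop:up}, applied at time $S_n$, gives $\P_x(B_n)\le4d/M$.

Suppose now that $\Omega_\varepsilon$ occurs and that $\zeta(LX(T-t))>Lt$. Then $N(T-t)\notin A$, so $\tau_A>T-t$. Hence $S_n<T\le S_n+t$ for all large $n$. It follows that either $B_n$ occurs for all large $n$, or $\tau_A\le1/\varepsilon$ and $N(\tau_A)-m\one\in A$. By Fatou's lemma and Proposition \ref{prop:over} with $t_0=1/\varepsilon$, the probability of this is at most $4d/M+\delta_m$. As $M$ and $m$ are arbitrary, \eqref{eq:speed} is proved.

\medskip
Under the additional assumption, Lemma \ref{lem:path}(4) gives $\zeta(y/L)\le C\zeta(Ly)$ for all $y\ge\varepsilon\one$, with $C$ depending on $\varepsilon$ and $L$ but not on $y$. Since $\zeta(Ly)\le\zeta(y)\le\zeta(y/L)$, the last assertion follows from \eqref{eq:speed}.\qed

\subsection{The case of power rates}

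\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $\|z\|:=\max_jz_j^{\alpha_j/p_j}$ and $\omega(r):=(r^{p_j/\alpha_j})_j$. As $Qp=p+\one$, we have $R_j(\omega(r))=r^{p_j+1}$. With $U_j(v)=v^{\alpha_j}$, the curve $(\omega(r))_{r\ge1}$ thus has length $\sum_jp_j\int_1^\infty r^{-2}\dd r<\infty$. The proof of Corollary \ref{cor:curve} shows that $\zeta(\one)<\infty$, so $X$ is explosive. Rescaling \eqref{eq:path} gives
\begin{equation}\label{eq:scal}
\zeta(\omega(r))=\zeta(\one)/r,\qquad r\ge1.
\end{equation}

We next show that one large type pulls up all the others. More precisely, for $a,\eta\in(0,1]$ there is $c>0$ such that
\begin{equation}\label{eq:pull}
z\ge a\one,\quad\|z\|\ge r>0\quad\Longrightarrow\quad\gamma^z(\eta/r)\ge\omega(cr).
\end{equation}
We may assume $\eta/r<\zeta(z)$. Put $v_j(s):=r^{-p_j}\gamma_j^z(s/r)^{\alpha_j}$. Since $(\gamma_j^z)^{\alpha_j}\ge a(1\vee\gamma_j^z)^{\alpha_j}$, equation \eqref{eq:path} gives
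\[
v_j(s)>a\int_0^s\prod_lv_l(u)^{Q_{jl}}\,\dd u,\qquad 0\le s\le\eta.
\]
There is an index $i$ with $v_i\ge1$ on $[0,\eta]$, which settles the case $d=1$. For $d\ge2$, let $Q'$ be $Q$ with its $i$th row and column removed. Put $q:=\sum_{n\ge0}(Q')^n\one$, so that $q\ge\one$ and $Q'q=q-\one$. The functions $w_j(s):=(as/|q|)^{q_j}$, $j\ne i$, satisfy
\[
w_j(s)\le a\int_0^s\prod_{l\ne i}w_l(u)^{Q_{jl}}\,\dd u.
\]
Comparing the two inequalities, we see that there is no first time at which some $v_j$ meets $w_j$. So $v_j(\eta)\ge w_j(\eta)$ for $j\ne i$, which proves \eqref{eq:pull}.

Combining $z\le\omega(\|z\|)$, \eqref{eq:scal}, \eqref{eq:pull} and Lemma \ref{lem:path}(3), we get $\zeta(z)\asymp1/\|z\|$ on $[a,\infty)^d$. By Theorem \ref{thm:speed}, $t\|X(T-t)\|$ is of order one. This gives the upper bound for every type.

For the lower bounds, keep the notation of the previous subsection, with $2t<\varepsilon$. Put $r:=\delta/t$ for some $\delta>0$, and let $S$ be the first time at which $\|Z\|\ge r$. Since $Z\ge\varepsilon X/4$ and $t\|X(T-2t)\|$ is of order one, the probability of $\Omega_\varepsilon\cap\{S>T-2t\}$ tends to $0$ as $t\to0$ and then $\delta\to0$.

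On $\Omega_\varepsilon\cap\{S\le T-2t\}$, apply \eqref{eq:occ} with $b=\eta/r$. Outside an event of probability at most $c_\varepsilon\eta/\delta$, there is $s\in[T-2t,T-t]$ with $X(s)\ge\gamma^{Z(S)}(\eta/r)$. Then \eqref{eq:pull}, with $a=\varepsilon/2$, gives
\[
X(T-t)\ge\varepsilon2^{N(T-t)}\ge\tfrac\varepsilon2X(s)\ge\tfrac\varepsilon2\,\omega(c\delta/t).
\]
Choosing $\varepsilon$, then $\delta$, then $\eta$ small completes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:path}]
(1) Set $\phi_j(y,\lambda):=\infty$ when $|y|=\infty$ and $\lambda>0$. The nondecreasing maps $g:[0,\infty)\to\prod_j[z_j,\infty]$ form a complete lattice, on which
\[
(\mathcal Tg)_j(t):=\sup\Big\{v>0:\frac{z_j}{v}+\int_0^t\phi_j(g(s),1/v)\,\dd s\ge1\Big\}
\]
defines an order-preserving map. By Tarski's theorem \cite{Tarski}, such a map has a least fixed point $\gamma$, and $\gamma\le g$ whenever $\mathcal Tg\le g$. Put $\zeta:=\inf\{t:|\gamma(t)|=\infty\}$. A supersolution on $[0,b)$, extended by $(\infty,\dots,\infty)$, satisfies $\mathcal Tg\le g$. This gives the comparison statement.

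By dominated convergence, $F_j^z$ is jointly continuous on $[0,\zeta)\times(0,\infty)$, and it decreases strictly in $v$ from $\infty$ to $0$. So $\gamma_j(t)$ is the unique root of $F_j^z(t,\cdot)=1$, and it is continuous in $t<\zeta$.

Suppose that $\zeta<\infty$ and that $\gamma$ is bounded on $[0,\zeta)$; this includes the case $\zeta=0$. Choose $M$ above the bound, and so large that $F_j^z(\zeta,M)\le1/2$ for all $j$. Then choose $\delta>0$ with $\delta\phi_j(M\one,1/M)\le1/2$ for all $j$. The map equal to $\gamma$ on $[0,\zeta)$ and to $M\one$ on $[\zeta,\zeta+\delta)$ is a supersolution, which contradicts the comparison statement.

(2) A solution for a larger $z$, or for larger $\phi_j$, is a supersolution of the original equation.

(3) Let $y:=\gamma^z(t)$. By \eqref{eq:conc}, for $v\ge y_j$ we have $F_j^z(t,v)\ge(y_j/v)F_j^z(t,y_j)=y_j/v$. Hence $\gamma^z(t+\cdot)$ is a supersolution from $y$, and $\zeta(z)-t\le\zeta(y)$. Now let the $\phi_j(\cdot,1)$ be positive, and let $\zeta(z)=\infty$. Since $t\phi_j(z,1/\gamma_j^z(t))\le1$, all coordinates of $\gamma^z$ tend to infinity. As $\zeta(\gamma^z(t))=\infty$ for all $t$, part (2) shows that $\zeta\equiv\infty$.

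(4) The map $t\mapsto2\gamma^z(Ct)$ is a supersolution from $2z$ on $[0,\zeta(z)/C)$.
\end{proof}

\end{document}
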